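\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\backslash}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
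\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Baily--Borel compactifications from one general fiber]{Baily--Borel compactifications and b-semiampleness from one general fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Bakker, Filipazzi, Mauri and Tsimerman: every period image, normal or not, has a Baily--Borel compactification, and the moduli part of an lc-trivial fibration is b-semiample. We show that a nef line bundle on a complex projective scheme is semiample as soon as each closed subscheme contains one suitably fibered analytic open set. This follows from Fujita vanishing and a trace. Hodge theory is then needed near only one general fiber at a time, and no quotient space has to be constructed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Baily--Borel compactifications of period images}

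Let $\Gamma$ be an arithmetic group acting on a period domain $\D$ of polarized integral pure Hodge structures. A variation on a smooth algebraic space with monodromy in $\Gamma$ has a period map to $\Gamma\bs\D$, and the closure $Y$ of its image is called a \emph{period image}. By \cite[Theorem 1.1]{BBT}, $Y$ is a quasiprojective variety, and a power $L^m$ of the \emph{Griffiths bundle} $L=\bigotimes_p\det F^p$ descends to an algebraic line bundle $L_Y^{(m)}$.

If $(\Theta,D_\Theta)$ is log smooth and $\Theta\bs D_\Theta$ carries a variation, we write $(L^n)_\Theta$ for the Schmid extension of $L^n$. Its local sections are those whose Hodge norm grows at most logarithmically. A section of $L^{(n)}_Y$ has \emph{moderate growth} if its pullback to a proper log smooth space dominating $Y$ extends to the Schmid extension. These sections form a graded ring
\[B_Y=\bigoplus_{k\ge0}H^0_{\rm mg}(Y,L_Y^{(km)}).\]

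\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{BFMT}}]\label{thm:BB}
Let $Y$ be a period image and let $n$ be sufficiently divisible.
\begin{enumerate}
\item The ring $B_Y$ is finitely generated, and $Y^\BB=\Proj B_Y$ is a projective compactification of $Y$, functorial in $Y$. The ample line bundle $\cO_{Y^\BB}(n)$ extends $L_Y^{(n)}$.
\item Let $(\Theta,D_\Theta)$ be a log smooth algebraic space, and let $g\colon\Theta\bs D_\Theta\to Y$ be a morphism that lifts locally to $\D$. Then $g$ extends to $\bar g\colon\Theta\to Y^\BB$, and $\bar g^*\cO_{Y^\BB}(n)=(L^n)_\Theta$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:Griffiths}
On a proper log smooth algebraic space, the extended Griffiths bundle of a polarizable integral pure variation with unipotent local monodromy is semiample.
\end{cor}

\subsection{The b-semiampleness conjecture}

Let $f\colon(Y,\Delta)\to X$ be an lc-trivial fibration. The canonical bundle formula $K_Y+\Delta\sim_\Q f^*(K_X+B_X+M_X)$, applied on all birational models of $X$, defines the moduli b-divisor $\mathbf M$.

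\begin{theorem}[{\cite[Theorem 1.5]{BFMT}}]\label{thm:bsemi}
If $\Delta$ is effective over the generic point of $X$, then $\mathbf M$ is b-semiample.
\end{theorem}

The Hodge theory behind both results concerns \emph{CY variations}, whose last nonzero Hodge filtration step has rank one. The Schmid extension of that step is the \emph{Hodge bundle}. The two hypotheses below are recalled in \S\ref{ss:Hodge}.

\begin{theorem}[{\cite[Theorem 1.6]{BFMT}}]\label{thm:Hodge}
Let $(X,D)$ be a proper log smooth algebraic space, with a polarizable integral pure CY variation on $X\bs D$ having unipotent local monodromy. If the Hodge bundle is integrable and has torsion combinatorial monodromy, then it is semiample.
\end{theorem}

\subsection{A criterion for semiampleness}

Our purpose is to derive all of these statements from the following one.

\begin{theorem}\label{thm:criterion}
Let $L$ be a nef line bundle on a complex projective scheme. Suppose that for every nonempty closed subscheme $E$ there are
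\begin{enumerate}
\item an open subset $\cU\subset E^\an$ on which a positive power of $L$ is trivial,
\item a proper holomorphic map $h\colon\cU\to B$ to a connected complex manifold, of some dimension $d\geq0$, and
\item a subvariety $Z\subset E$ of dimension $d$ with $(L^d\cdot Z)>0$ and $h(Z\cap\cU)=B$.
\end{enumerate}
Then $L$ is semiample.
\end{theorem}

The set $\cU$ may be an arbitrarily small neighborhood of one fiber of $h$. No compatibility is required between the choices for different $E$.

\subsection{Past work}

For Hermitian symmetric $\D$, the compactification of $\Gamma\bs\D$ is due to Satake and Baily--Borel \cite{BB}. Griffiths \cite{Gri} proposed the ring $B_Y$ in general. The problem was taken up by Green, Griffiths, Laza and Robles \cite{GGLR}, and Green--Griffiths--Robles \cite{GGR} showed that the Griffiths bundle is torsion near connected curves of degree zero. For the history of the b-semiampleness conjecture see \cite{PS,Amb05,FG}.

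Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT} proved Theorems \ref{thm:BB}, \ref{thm:bsemi} and \ref{thm:Hodge}. They show that being connected by curves of degree zero is an algebraic equivalence relation, stratify the quotient, and algebraize it stratum by stratum using o-minimal GAGA. A second induction handles non-normal $Y$.

The closest work to ours is that of Hu, Liu and Shen \cite{HLS}, who follow ideas of \cite{LS} to remove o-minimality. Their criterion requires a closed algebraic equivalence relation on the whole space and a trivialization near every class. Its proof lifts sections through nilpotent thickenings and glues them along conductors. Their compactification theorem is stated for normal $Y$, with conductor descent treated separately. Theorem \ref{thm:criterion} needs no global equivalence relation. One trace replaces both the lifting through nilpotents and the gluing, and the same criterion covers non-normal $Y$.

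Several ingredients are borrowed.
\begin{itemize}
\item Theorem \ref{thm:criterion} is modeled on Keel's theorem \cite{Keel}, and combines Kodaira's lemma with Fujita vanishing as in \cite{CMM,Bir}. Algebraizing compact fibers with a Hilbert scheme goes back to \cite{Som} and appears in \cite{BBT}. Lemma \ref{lem:compactify} adapts an argument from \cite{Kaw}.
\item From \cite{BFMT} we take the minimal mixed Hodge structure (in dual form), its constancy along curves of degree zero, and the functions obtained by pairing it with the Hodge line. The appeal to finiteness of polarizations \cite{NN} and the use of locally stable models and sources also come from there.
\item The norm in Lemma \ref{lem:Griffiths} is a form of the argument of \cite{GGR}. Nef reductions, and the deduction of integrability from abundance, also occur in \cite{HLS}. The volume in \S\ref{sec:bsemi} is a residual mass in the sense of \cite{BJ}; it replaces the finiteness of pluricanonical representations used in \cite{BFMT,HLS}.
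\end{itemize}
No result of \cite{BFMT} or \cite{HLS} is used in the proofs. From \cite{BBT} we need only the algebraic structure on period images, which Theorem \ref{thm:BB} presupposes.

\subsection{Proof outline}
\begin{enumerate}
\item A germ of the family of fibers of $h$ is matched to first order by an algebraic family $P\to S$. Then $P\to E$ is automatically \'etale, and on a compactification $L$ comes from a nef and big bundle on the base.
\item By Fujita vanishing, sections given on a thick enough vertical divisor extend over the compactification. Their traces are sections on $E$. Noetherian induction proves Theorem \ref{thm:criterion}.
\item For a Hodge bundle, start from a very general point of a subvariety of $E$ on which $L$ is big, and take all points connected to it by curves of degree zero. This set is compact. Flat sections near it give the trivialization and the map $h$.
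\item For the Griffiths bundle and for the moduli part, the required finiteness of monodromy comes from a natural norm on each line $L_x$.
\end{enumerate}

\subsection{Paper outline}
Section \ref{sec:prelim} collects the Hodge theory. Section \ref{sec:criterion}, which is independent of it, proves Theorem \ref{thm:criterion}. Sections \ref{sec:semiample}, \ref{sec:BB} and \ref{sec:bsemi} prove Theorems \ref{thm:Hodge}, \ref{thm:BB} and \ref{thm:bsemi} respectively.

\subsection*{Notation}
Schemes are of finite type over $\C$, and subvarieties are closed and integral. Given a nef line bundle $L$, a \emph{null curve} is a map from a smooth connected projective curve on which $L$ has degree zero. A closed subset is \emph{null} if all its curves are. We omit pullbacks of $L$ when no confusion can arise.

\section{Hodge-theoretic preliminaries}\label{sec:prelim}

Let $X$ be smooth and projective, $D$ an snc divisor, and $j\colon X^\circ=X\bs D\to X$ the inclusion. Let $V$ be an integral variation of weight $w$ on $X^\circ$, with polarization $Q$ and unipotent local monodromy. The strata of $D$ are understood to include $X^\circ$.

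\subsection{Limit mixed Hodge structures}
We use the following standard facts.

\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{H1} (\cite{Sch,CK}.) Coordinates at $x\in X$ determine a limit mixed Hodge structure $V_x^{\lim}$. Its weight filtration $W_\bullet$ is the monodromy filtration of any positive combination $N$ of the local monodromy logarithms $N_i$, which have type $(-1,-1)$. Changing coordinates moves the Hodge filtration by $\exp(\sum\C N_i)$. The limit along any arc centered at $x$ and meeting $X^\circ$ is one of these structures. Thus $\gr V_x=\gr^WV_x^{\lim}$ and the substructure $H_x=\bigcap\ker N_i=(j_*V_\Q)_x$ are canonical. Along a stratum, $\gr V$ is a sum of polarizable integral variations, and $\gr^W_{w-k}\ker N$ is polarized by
\[Q_N(N^ku,N^ku')=\pm Q(u,N^ku').\]

\item\label{H2} (\cite{CK,CKS,Kas}.) Let a smooth projective curve $C$ map to $X$, and let $C^\circ$ be the preimage of the stratum containing its generic point. Then $H|_{C^\circ}$ is an admissible variation of mixed Hodge structures. If $c\in C$ maps to $x$, then $V^{\lim}_x$ is the limit at $c$ of the structures $V^{\lim}$ along $C^\circ$. In particular, its weight filtration is the relative monodromy filtration at $c$, and the limit of $H|_{C^\circ}$ is a substructure of $V_x^{\lim}$.

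\item\label{H3} (\cite[Theorem 1.1]{CDK}.) For a polarized integral variation on a smooth variety, the locus where the fiber is isomorphic to a given polarized integral Hodge structure is closed and algebraic.
\end{enumerate}

\subsection{The minimal substructure}
Suppose now that $V$ is CY, twisted so that $F^w$ has rank one and $F^{w+1}=0$. Let $L$ be the Hodge bundle. Deligne's bigrading $I^{p,q}$ of $V_x^{\lim}$ has $0\le p,q\le w$, and $L_x=I^{w,k}$ for some $k$. Put
\[a=w-k,\qquad J_x=N^kL_x=I^{a,0}.\]
Since $\gr_F^0$ has rank one, Hodge symmetry shows that $J_x$ is the only nonzero $I^{p,0}$. Hence $J_x=F^a\cap W_a$ and $F^{a-1}\cap W_{a-1}=0$. Also $N_iJ_x=0$ for all $i$.

Let $M_x\subset H_x$ be the smallest rational mixed Hodge substructure whose complexification contains $J_x$, and let $T_x=\gr^W_aM_x$. We give $M_x$ the lattice $M_x\cap V_\Z$ and $T_x$ its image. By minimality $M_x\subset W_a$, the Hodge structure $T_x$ is simple, and an endomorphism of $M_x$ or $T_x$ is determined by its action on $J_x$. We have
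\begin{equation}\label{eq:pairing}
Q(v,\ell)=\pm Q_N(v,N^k\ell)\qquad(v\in M_{x,\C},\ \ell\in L_x).
\end{equation}
In particular $Q$ identifies the conjugate line $\ol J_x$ with $L_x^{-1}$.

For a subvariety $Z\subset X$, let $Z^\circ$ be a smooth dense open subset lying in one stratum. The line $J_y$ defines a local holomorphic map
\[p_Z\colon Z^\circ\longrightarrow\PP(\gr_a V_\C).\]
The locus where a flat rational subspace is a mixed Hodge substructure containing $J$ is analytic. So there is a subvariation $M_Z\subset H|_{Z^\circ}$ containing $J$ whose fiber is $M_y$ outside countably many proper analytic subsets. We call $T_Z=\gr^W_aM_Z$ the \emph{transcendental part} along $Z$.

\begin{enumerate}[label=(H4),leftmargin=*]
\item\label{H4} (\cite[Theorem 5.20]{Kol87}, \cite[\S5]{CKS}, with \ref{H2}.) The Chern form $\omega$ of the Hodge metric on $J\cong L|_{Z^\circ}$ is semipositive with kernel $\ker dp_Z$, and $(L^{\dim Z}\cdot Z)=\int_{Z^\circ}\omega^{\dim Z}$. Thus $L$ is nef, and $L|_Z$ is big if and only if $p_Z$ is generically immersive.
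\end{enumerate}

\begin{lemma}\label{lem:null}
Along a null curve $C\to X$, the spaces $M_x$ form a local subsystem of the pullback of $j_*V_\Q$. Its monodromy is finite, and parallel transport preserves the mixed Hodge structures and the lattices.
\end{lemma}

\begin{proof}
By \ref{H4}, $J$ is flat in $\gr_aV$ over $C^\circ$. Transversality gives $\nabla J\subset(F^{a-1}\cap W_a)\otimes\Omega^1$, and $F^{a-1}\cap W_a$ injects into $\gr_a V$. So $J$ is flat in $H$. Being a rank one subsystem of a polarizable integral variation, it has finite monodromy \cite[4.2.8(iii)(b)]{Del}. On a finite cover of $C^\circ$ it therefore lies in the fixed part of $H$, which is a constant mixed Hodge substructure \cite[4.19]{SZ}. This proves the lemma over $C^\circ$.

Let $c\in C\bs C^\circ$ map to $x$. The monodromy of $M$ around $c$ is finite and unipotent, hence trivial. So $M$ is its own limit, and is a substructure of $V_x^{\lim}$ by \ref{H2}. It contains a nonzero vector of some type $(p,0)$, hence contains $J_x$. By minimality it equals $M_x$.
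\end{proof}

Consequently $\ol J$ gives $L|_C$ a flat connection with finite monodromy. Such a connection is unique, since its flat sections are the roots of nowhere vanishing global sections of powers of $L|_C$.

\section{A criterion for semiampleness}\label{sec:criterion}

In this section we prove Theorem \ref{thm:criterion}. We may replace $L$ by a power at any time. In the two lemmas, $E,\cU,h,Z$ are as in the theorem and $L|_\cU$ is trivial.

\subsection{An algebraic family}

\begin{lemma}\label{lem:family}
There are a smooth variety $S$ of dimension $d$ and a closed subscheme $P\subset E\times S$, with projections $\varphi\colon P\to E$ and $g\colon P\to S$, such that:
\begin{enumerate}
\item $\varphi$ is \'etale, and $\varphi^*L$ has a nowhere vanishing section $\sigma$;
\item $g$ is flat with connected fibers, and has a section $\gamma$ such that $\varphi\gamma$ maps $S$ dominantly to $Z$.
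\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $B$ so that $h$ is flat. A trivialization embeds $\cU$ in the total space of $L|_E$. The fibers of $h$ then define a holomorphic map $c$ from $B$ to the Hilbert scheme of proper subschemes of that total space. It is an immersion, because the preimage under $h$ of a nonzero tangent vector embeds in $E$ and so is not a trivial deformation.

Choose $b\in B$ such that $s=c(b)$ is a smooth point of the Zariski closure of $c(B)$, and such that $h|_Z$ is \'etale at some smooth point $z$ of $Z$ over $b$. In that Zariski closure, choose a smooth locally closed variety $S$ through $s$ with tangent space $dc(T_bB)$. Let $g\colon P\to S$ be the universal family, $\varphi\colon P\to E$ the projection and $\sigma$ the tautological section.

Let $\mathfrak a\subset\cO_E$ and $\mathfrak a'\subset\cO_P$ be the ideals of $h^{-1}(b)$ and $g^{-1}(s)$. The two families agree to first order, so $\varphi$ induces isomorphisms $\cO_E/\mathfrak a^i\cong\cO_P/\mathfrak a'^i$ for $i=1,2$. By flatness, the graded algebras $\gr_{\mathfrak a}\cO_E$ and $\gr_{\mathfrak a'}\cO_P$ are the symmetric algebras on their parts of degree one. So we have isomorphisms for all $i$, and $\varphi$ is \'etale along $g^{-1}(s)$. As $g$ is proper, after shrinking $S$ we get (1), and $P$ embeds in $E\times S$.

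Agreement to first order also shows that $\varphi^{-1}(Z)\to S$ is \'etale at the point of $g^{-1}(s)$ over $z$. Replace $S$ by a small open neighborhood of this point in $\varphi^{-1}(Z)$, and $P$ by its base change. This provides $\gamma$. Finally, shrink $S$ and keep only the connected component of $P$ containing the section, so that the fibers are connected.
\end{proof}

\begin{lemma}\label{lem:compactify}
There are projective compactifications $P\subset\ol P$ and $S\subset\ol S$, with $P$ and $S$ schematically dense, such that $\varphi$ and $g$ extend, $g^{-1}(S)=P$, and $\varphi^*L\cong g^*A$ for a nef and big line bundle $A$ on $\ol S$.
\end{lemma}

\begin{proof}
Choose $\ol S$ so that $\varphi\gamma$ extends to $\ol S\to Z$, and let $A$ be the pullback of $L$. On $P$ we have the isomorphism $\theta=\sigma/g^*\gamma^*\sigma$ from $g^*A$ to $\varphi^*L$. It embeds $P$ in the $\mathbb G_m$-torsor $\operatorname{Isom}(A,L)$ over $E\times\ol S$. Let $\ol P$ be the scheme-theoretic closure of $P$ in this torsor. We must show that $\ol P$ stays closed in the associated $\PP^1$-bundle. It suffices to check that $\theta$ has no zero or pole along any rational map $\alpha\colon C\dashrightarrow P$ from a smooth projective curve.

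Put $\beta=\gamma g\alpha$. The claim is that $\alpha^*\sigma$ and $\beta^*\sigma$, as rational sections of $(\varphi\alpha)^*L$ and $(\varphi\beta)^*L$, have the same divisor on $C$. We may replace $C$ by finite covers. Since $g$ has connected fibers, $\alpha$ and $\beta$ are joined by a chain of irreducible curves in the geometric generic fiber of the family pulled back to $C$. So we may assume that they are sections of a smooth projective surface, fibered over $C$ with connected fibers, which maps to $E$ and over an open subset of $C$ maps to $P$. On this surface the divisor of $\sigma$ is vertical and nef. By Zariski's lemma it is a rational combination of whole fibers. It therefore has the same restriction to both sections.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
We show that $L|_E$ is semiample for each closed subscheme $E$, by Noetherian induction on its support. If $d=0$, then $\cU$ is a nonempty union of connected components of $E$ on which $L$ is torsion, and induction applies to the others. So let $d>0$ and fix $x\in E$. We construct a section of a power of $L|_E$ that does not vanish at $x$.

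\medskip\noindent\textbf{Step 1.} \emph{A smaller closed set.}
Call a closed subset of $\ol P$ \emph{vertical} if it does not map onto $\ol S$. We claim:
\begin{equation}\label{eq:vertical}
\text{if $R$ is vertical, then so is }\varphi^{-1}\big(\varphi(R)\cup\{x\}\big).
\end{equation}
Otherwise this set contains a $d$-dimensional subvariety mapping onto $\ol S$, on which $(\varphi^*L)^d=(g^*A)^d>0$. Its image in $E$ is then $d$-dimensional with $L^d>0$, and lies in $\varphi(R)$. So it is also the image of a $d$-dimensional subvariety of $R$. But $(g^*A)^d=0$ on the latter, a contradiction.

Let $\Sigma\subset E$ be the complement of the open set
\[U=\varphi(P)\bs\big(\varphi(\ol P\bs P)\cup\{x\}\big).\]
Then $x\in\Sigma$, and $\varphi$ is finite, \'etale and surjective over $U$. By \eqref{eq:vertical}, $\varphi^{-1}(\Sigma)$ is vertical. By Kodaira's lemma, after passing to a power, $A(-G)$ is ample for an effective Cartier divisor $G$ whose support contains $g(\varphi^{-1}\Sigma)$. Its pullback $G'=g^*G$ is an effective Cartier divisor, because $P$ is schematically dense and flat over $S$. By \eqref{eq:vertical} again, the closed set
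\[\Sigma'=\Sigma\cup\varphi(G')\]
misses the image of a general fiber of $g$. So the induction hypothesis applies to every subscheme supported on $\Sigma'$.

\medskip\noindent\textbf{Step 2.} \emph{Extending sections on $\ol P$.}
Let $t$ be the section defining $G$, and choose $c$ such that $t^c$ kills all $t$-power torsion in $R^1g_*\cO_{\ol P}$. We claim that for $k$ large and all $m\geq k$, every section of $\varphi^*L^m$ on $(k+c)G'$ agrees on $kG'$ with a global section.

Indeed, $A^m(-kG)=A(-G)^k\otimes A^{m-k}$. By Fujita vanishing \cite[1.4.35]{Laz}, $H^1(\ol S,g_*\cO_{\ol P}\otimes A^m(-kG))=0$ for $k$ large and all $m\ge k$. Hence
\begin{equation}\label{eq:Leray}
H^1\big(\ol P,\varphi^*L^m(-kG')\big)\hookrightarrow H^0\big(\ol S,R^1g_*\cO_{\ol P}\otimes A^m(-kG)\big).
\end{equation}
The obstruction $o\in H^1(\ol P,\varphi^*L^m(-(k+c)G'))$ to extending the given section satisfies $t^{k+c}o=0$. So its image in the twist of $R^1g_*\cO_{\ol P}$ is killed by $t^c$, and $t^co=0$ by \eqref{eq:Leray}. But $t^co$ is the obstruction to extending the restriction to $kG'$.

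\medskip\noindent\textbf{Step 3.} \emph{Taking the trace.}
Let $I$ be the ideal of $\Sigma$, and let $\iota\colon\cO_E\to\cC=\varphi_*\cO_{\ol P}$ be the natural map. Over $U$, the trace divided by the degree is a map $\tau\colon\cC\to\cO_E$ with $\tau\iota=\mathrm{id}$. By the formula $\Hom_U(\cC,I)=\varinjlim\Hom(I^r\cC,I)$ \cite[Tag 01YB]{Stacks}, it extends to
\[\tau\colon I^r\cC\longrightarrow I\]
for some $r$. Increasing $r$, we also have $\tau\iota=\mathrm{id}$ on $I^r$. Since $G'$ contains $\varphi^{-1}(\Sigma)$, the Artin--Rees lemma for proper maps \cite[3.3.2]{EGA} gives $\varphi_*\cO(-kG')\subset I^r\cC$ for large $k$. Fix such a $k$, large enough for Step 2.

Let $E'\subset E$ be a subscheme supported on $\Sigma'$, so thick that its ideal lies in $I^r$ and $\varphi$ maps $(k+c)G'$ into $E'$. By induction there are $m\geq k$ and $s\in H^0(E',L^m)$ with $s(x)\ne0$. By Step 2 there is $\tilde s\in H^0(E,\cC\otimes L^m)$ that agrees with $\varphi^*s$ on $kG'$. For a local lift $s_1$ of $s$ to $E$, the difference $\tilde s-\iota s_1$ lies in $I^r\cC\otimes L^m$, so we may form
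\[s_1+\tau(\tilde s-\iota s_1).\]
Two lifts differ by a section of $I^r\otimes L^m$, so this expression does not depend on the lift. It defines a global section of $L^m$ on $E$ that equals $s$ on $\Sigma$, and in particular is nonzero at $x$.\qed

\section{Semiampleness}\label{sec:semiample}

To treat non-normal period images together with Theorem \ref{thm:Hodge}, we allow a singular base.

\begin{setup}\label{setup}
Let $\ol Y$ be a reduced projective scheme and $Y\subset\ol Y$ a dense open subset. Let $\pi\colon X\to\ol Y$ be a projective resolution such that $X^\circ=\pi^{-1}(Y)$ has snc complement. Let $V$ be a polarized local system with a holomorphic Hodge filtration on $Y$, whose pullback to $X^\circ$ is a CY variation as in \S\ref{sec:prelim}. Write $L_Y$ and $L$ for the Hodge bundles on $Y$ and $X$. We assume:
\begin{enumerate}[label=(\alph*)]
\item the fibers of $\pi$ are null;
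\item a local section of $\pi_*\cO_X$ that is regular on $Y$ is regular on $\ol Y$.
\end{enumerate}
Both assumptions hold when $\ol Y=X$.
\end{setup}

Put $R=X^\circ\times_YX^\circ$. A \emph{link} from $x$ to $x'$ in $X$ is one of the following:
\begin{enumerate}[label=(\roman*)]
\item a path in a null curve, from a point over $x$ to a point over $x'$;
\item a germ of a map from a smooth algebraic curve to $X\times X$, centered at $(x,x')$ and sending the generic point into $R$.
\end{enumerate}
A link induces an isomorphism $M_x\to M_{x'}$ of integral mixed Hodge structures. For type (i) this is Lemma \ref{lem:null}. For type (ii), the two pullbacks of $V$ to the punctured germ coincide, and $M_x$ is determined by the limit along any arc. Through $\ol J$, a link also induces $L_x\cong L_{x'}$. This is parallel transport in case (i), and the identification of the two Schmid extensions in case (ii). When $\ol Y=X$, links of type (ii) act as the identity.

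We say a link lies in a closed set $K$ if its curve does, for type (i), or if its two ends do, for type (ii). Consider the conditions:
\begin{enumerate}
\item[(I)] If $L$ is not big on a subvariety $Z\subset X$, then a very general point of $Z$ lies on a nonconstant null curve in $Z$.
\item[(U)] Every closed chain of links at a point $x$ acts on $L_x$ by a scalar of absolute value one.
\end{enumerate}

\begin{theorem}\label{thm:main}
In Setup \ref{setup}, assume {\rm(I)} and {\rm(U)}. Then some power $L_Y^n$ extends to a semiample line bundle $\ol L$ on $\ol Y$ with $\pi^*\ol L=L^n$. The sections of $\ol L^k$ are the sections of $L_Y^{nk}$ whose pullbacks extend to $L^{nk}$.
\end{theorem}

\subsection{Local sections}

We use curve selection in the following form. If $z$ is a point of an algebraic set, then every point close to $z$ is joined to $z$ by a short path on an irreducible algebraic curve in that set. (Map affine pieces of the components finitely onto affine spaces, and lift line segments.) The path can be taken on the normalized curve, and can avoid any finite set except at its ends.

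\begin{lemma}\label{lem:descent}
Let $\cU\subset\ol Y^\an$ be open. A holomorphic function on $\cU\cap Y$ whose pullback extends to $\pi^{-1}(\cU)$ is holomorphic on $\cU$. Moreover, any two points of a fiber of $\pi$ are joined by a chain of links in that fiber.
\end{lemma}

\begin{proof}
By (b), no nonzero local section of $\pi_*\cO_X/\cO_{\ol Y}$ is killed by the ideal of $\ol Y\bs Y$. This property survives analytification, which is flat. The Nullstellensatz gives the first claim.

By (a), each connected component of $\pi^{-1}(y)$ is connected by links. If the second claim fails, then $\pi^{-1}(y)=K_1\sqcup K_2$, with $K_i$ nonempty and compact and with $K_1\times K_2$ disjoint from $\ol R$. The function equal to $i$ near $K_i$ descends to $Y$ near $y$. By the first claim it descends to $\ol Y$, where it would take two values at $y$.
\end{proof}

\begin{prop}\label{prop:local}
Assume {\rm(U)}. Let $K\subset X$ be a nonempty closed algebraic null set which is a union of fibers of $\pi$, and in which any two points are joined by a chain of links in $K$. Then there are $n\geq1$, a neighborhood $\cU$ of $\pi(K)$, and sections $e_0,\dots,e_r$ of $L_Y^{-n}$ on $\cU\cap Y$, such that:
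\begin{enumerate}
\item the $e_i$ extend to sections of $L^{-n}$ on $\pi^{-1}(\cU)$, where $e_0$ has no zero;
\item near $x\in K$, the map $[e_0:\dots:e_r]$ is the composite of
\[y\longmapsto[\,Q(\cdot,\ell_y)\,]\in\PP(M_{x,\C}^\vee),\qquad 0\neq\ell_y\in L_y,\]
with a finite morphism.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $x_0\in K$, and let $\cG_x$ be the set of isomorphisms $M_{x_0}\to M_x$ given by chains in $K$. Let $u\in\cG_{x_0}$, and let $u^\dagger$ be its adjoint on $T_{x_0}$. By (U), $u^\dagger u$ is the identity on $J_{x_0}$, hence on $T_{x_0}$. So $\cG_{x_0}$ embeds in the automorphism group of a polarized integral Hodge structure, and is finite. Let $n$ be its order. For $v\in M_{x_0,\C}$, put
\[P_v(x)=\prod_{u\in\cG_x}u(v)\ \in\ \Sym^nM_{x,\C}\subset(j_*\Sym^nV_\C)_x.\]
Every link in $K$ carries these germs to one another.

By curve selection in $K$, the germs form a section of $j_*\Sym^nV_\C$ over $K$. It extends to a section $P_v$ on a neighborhood of $K$. By curve selection in $\ol R$ and invariance under links of type (ii), the two pullbacks of $P_v$ to $R$ agree near $K\times K$. Since $\pi$ is proper and $K$ is a union of fibers, $P_v$ descends to a flat section on $\cU\cap Y$, for some neighborhood $\cU$ of $\pi(K)$.

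Pairing with $L^n$ through $Q$ turns $P_v$ into a section of $L^{-n}$, which is holomorphic across the boundary. For $0\ne v\in\ol J_{x_0}$ this section has no zero on $K$, by \eqref{eq:pairing}. Call it $e_0$, and complete it to a basis $e_0,\dots,e_r$ of the finite-dimensional span of the $P_v$. After shrinking $\cU$ we have (1). As forms on $M_{x,\C}^\vee$, the $P_v(x)$ have no common zero except the origin, since $v$ can be chosen outside any finite set of hyperplanes. This gives (2).
\end{proof}

\subsection{A general class}

Let $\Sigma\subset X$ be a nonempty closed algebraic union of fibers of $\pi$, with irreducible components $\Sigma_i$. Assume (I).

\begin{lemma}\label{lem:cover}
For each $i$ there are a subvariety $Z_i\subset\Sigma_i$ on which $L$ is big, a projective birational morphism $Z_i'\to Z_i$, and an algebraic family $(\Phi_z)_{z\in Z_i'}$ of connected null closed subsets that cover $\Sigma_i$. Each $\Phi_z$ contains the image of $z$.
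\end{lemma}

\begin{proof}
Take the nef reduction of the normalization of $\Sigma_i$ \cite[Theorem 2.1]{Nef}. This is an almost holomorphic map with connected null general fibers, which contracts every null curve through a very general point. Let $Z_i$ be a multisection through a very general point. A very general point of $Z_i$ lies on no nonconstant null curve in $Z_i$, so $L|_{Z_i}$ is big by (I).

Send a general point of $Z_i$ to the fiber through it, and let $Z_i'$ resolve this rational map to the Chow variety. Limits of connected cycles are connected. Limits of null cycles are null: an effective $e$-cycle is null exactly when its degree against $L\cdot H^{e-1}$ vanishes, for $H$ ample, because $L$ is nef.
\end{proof}

Let $d=\max\dim Z_i$, attained for $i=1$. Shrink $Z_i^\circ$ so that $Z_i'\to Z_i$ is an isomorphism over it. Call $y\in Z_i$ a \emph{good} point of $Z_i$ if $\dim Z_i=d$, $y\in Z_i^\circ$, $M_y$ is the fiber of $M_{Z_i}$, and $p_{Z_i}$ is immersive at $y$. Otherwise call it \emph{bad}. By \ref{H4}, the bad points of all the $Z_i$ lie in countably many complex submanifolds of strata, each of dimension less than $d$.

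\begin{lemma}\label{lem:class}
There is $x_0\in Z_1$ with the following property. Let $K$ be the set of points joined to $x_0$ by chains of links in $\Sigma$. Then each $K\cap Z_i$ is a finite set of good points. In particular $K$ is a finite union of sets $\Phi_z$, and satisfies the hypotheses of Proposition \ref{prop:local}.
\end{lemma}

\begin{proof}
Take a ball in $Z_1^\circ$ on which $p_{Z_1}$ is an embedding. If $x_0$ is in this ball and $T_y\cong T_{x_0}$, then some rational linear map $\gr_aV_y\to\gr_aV_{x_0}$ takes $J_y$ onto $J_{x_0}$. There are countably many such maps. So for bad $y$, this confines $p_{Z_1}(x_0)$ to countably many holomorphic images of manifolds of dimension less than $d$. Choose $x_0$ outside them. Since links preserve $T$, all points of $K\cap Z_i$ are good.

Let $\Lambda$ be the integral Hodge structure $T_{x_0}$. For $y\in K\cap Z_i$, a chain identifies $\Lambda$ with the fiber of $T_{Z_i}$ at $y$. A fixed integral polarization of $T_{Z_i}$ thus gives a polarization of $\Lambda$, whose discriminant does not depend on $y$.

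There are finitely many such polarizations up to automorphisms of $\Lambda$. Indeed, $\End(\Lambda)$ acts faithfully on $J_{x_0}$, so it is an order in a number field. Let $\mathfrak o$ be the order of elements that are self-adjoint for one polarization $q$. The polarizations in question are $q(\alpha\,\cdot,\cdot)$, where $\alpha$ has fixed norm and lies in a fractional ideal of $\mathfrak o$. Such $\alpha$ form finitely many $\mathfrak o^\times$-orbits. A unit $u$ changes $\alpha$ to $u^2\alpha$, and $\mathfrak o^\times/(\mathfrak o^\times)^2$ is finite.

By \ref{H3}, the locus in $Z_i^\circ$ where $T_{Z_i}$ is isomorphic to $\Lambda$ with one of these polarizations is algebraic. Near a good point it is countable, since $p_{Z_i}$ is injective there. So $K\cap Z_i$ consists of isolated points of an algebraic set, and is finite.

Finally, $K$ contains every $\Phi_z$ that it meets, and by Lemma \ref{lem:descent} every fiber of $\pi$ that it meets. So it is the union of the $\Phi_z$ with $z\in K\cap Z_i$.
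\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Apply Proposition \ref{prop:local} to the fibers of $\pi$, as (a) and Lemma \ref{lem:descent} allow. By compactness there is one $n$ such that, locally on $\ol Y^\an$, some section of $L_Y^n$ pulls back to a generator of $L^n$. Let $\ol L$ be the sheaf of sections of $L_Y^n$ whose pullbacks extend to $L^n$. By Lemma \ref{lem:descent} it is invertible, and its powers have the stated sections. It is algebraic by GAGA, and nef because $\pi^*\ol L=L^n$.

We verify the hypothesis of Theorem \ref{thm:criterion} for a nonempty closed subscheme $E\subset\ol Y$. Apply Lemma \ref{lem:class} to the set $\Sigma=\pi^{-1}(E)$, and Proposition \ref{prop:local} to the resulting $K$. A power of $e_0$ trivializes a power of $\ol L$ on $\cU$. By Lemma \ref{lem:descent}, the ratios $e_i/e_0$ define a holomorphic map $\rho\colon\cU\to\C^r$. The set $\pi(K)$ is compact and connected, so after a translation $\rho$ vanishes on it.

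Let $y\in K\cap Z_i$. Since $y$ is good, $J_{y'}\subset T_{y,\C}$ for nearby $y'\in Z_i$. As $Q_N$ is nondegenerate on $T_y$, formula \eqref{eq:pairing} identifies the map $y'\mapsto[Q(\cdot,\ell_{y'})]$ with the immersion $p_{Z_i}$. So $\rho\pi$ is finite on the $d$-dimensional germ $(Z_i,y)$. Composing $\rho$ with a general linear map, we get $h\colon\cU\to\C^d$ such that $h\pi$ is finite on each of these finitely many germs.

We claim that near $K$, the zero set of $h\pi$ in $\Sigma$ is $K$. Let $x_\nu\in\Sigma$ be zeros converging to a point of $K$. Passing to a subsequence, $x_\nu\in\Phi_{z_\nu}$ with $z_\nu\to z$ in one $Z_i'$. Then $\Phi_z$ meets $K$, so $\Phi_z\subset K$ and $z\in K\cap Z_i$. For large $\nu$ the compact connected set $\Phi_{z_\nu}$ lies in $\pi^{-1}(\cU)$, so $h\pi$ vanishes on all of it. In particular $h\pi(z_\nu)=0$. Finiteness forces $z_\nu=z$ for large $\nu$, and hence $x_\nu\in K$.

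Thus $\pi(K)$ is a compact open subset of $E\cap h^{-1}(0)$. After shrinking $\cU$, the map $h\colon E^\an\cap\cU\to B$ is therefore proper for a small ball $B$ about $0$. The variety $Z=\pi(Z_1)$ has dimension $d$, and $(\ol L^d\cdot Z)>0$. The set $h(Z\cap\cU)$ is closed analytic in $B$, and contains a neighborhood of $0$ because $h\pi$ is finite on $(Z_1,x_0)$. So it equals $B$, and Theorem \ref{thm:criterion} applies.\qed

\subsection{Proof of Theorem \ref{thm:Hodge}}\label{ss:Hodge}
The Hodge bundle is \emph{integrable} if, on some log smooth modification, $L|_Z$ is big whenever the period map of $T_Z$ is generically immersive. (The transcendental part in \cite{BFMT} is defined in $\gr_{w+k}V$, and is identified with ours by $N^k$.) It has \emph{torsion combinatorial monodromy} if, on every nodal curve whose components are null, the flat connections of the components glue to one with torsion monodromy.

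Integrability implies (I). For if $L|_Z$ is not big, the period map of $T_Z$ has positive-dimensional fibers. They are algebraic by \ref{H3}, and curves in them are null by \ref{H4}. Condition (I) passes to any modification: a subvariety either is covered by contracted curves, or maps generically finitely, in which case null curves lift. The condition on nodal curves also passes to modifications, and semiampleness descends from them since $X$ is normal.

So we may assume that $X$ is projective, and take $\ol Y=X$. In a closed chain of links, discard those whose path is closed, as they act by roots of unity. The others form a loop in a nodal curve with null components. Hence (U) holds, and Theorem \ref{thm:main} applies.\qed

\section{Baily--Borel compactifications of period images}\label{sec:BB}

\subsection{The Griffiths bundle}
Let $V_0$ be a polarized integral variation, twisted to have nonnegative Hodge types. Its Griffiths bundle is the Hodge bundle of the CY variation
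\[V=\bigotimes_{p\ge1}\textstyle\bigwedge^{\rk F^p}V_0.\]
Here we ignore factors $\det V_0$, which have order at most two.

\begin{lemma}\label{lem:Griffiths}
In Setup \ref{setup}, suppose that $V$ arises in this way from $V_0$ on $Y$, with unipotent local monodromy on $X$. Then {\rm(I)} and {\rm(U)} hold.
\end{lemma}

\begin{proof}
Write $A_x=\gr V_{0,x}=\bigoplus_kA_k=\bigoplus_{p,q}A^{p,q}$. The image of $L_x$ in $\gr V_x$ is $\bigotimes_p\det F^pA_x$. So up to the flat map $N^k$, the map $p_Z$ is the period map of $A$ followed by a Pl\"ucker embedding. If $L|_Z$ is not big, that period map has positive-dimensional fibers by \ref{H4}. They are algebraic by \ref{H3}, and curves in them are null. This proves (I).

Up to sign there are canonical isomorphisms
\[L_x\cong\bigotimes_{p,q}(\det A^{p,q})^{p},\qquad
L_x\otimes\ol{L_x}\cong\bigotimes_{p,q}(\det A^{p,q})^{p+q}\cong\bigotimes_k(\det A_{k,\C})^k.\]
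The lattices in the $A_k$ trivialize the last line up to sign, and so define a norm on $L_x$. A link of type (ii) identifies the integral Hodge structures $A_x$, and so preserves this norm.

On a null curve $C$, the variation $A|_{C^\circ}$ is locally constant and polarizable, so its monodromy is finite. Its local monodromies are unipotent, hence trivial. By \ref{H2} the weight filtration does not jump at $C\bs C^\circ$, and the $A_x$ form a local system of integral Hodge structures on all of $C$. It induces the flat connection with finite monodromy on $L|_C$, which therefore preserves the norm. This proves (U).
\end{proof}

Corollary \ref{cor:Griffiths} follows from Theorem \ref{thm:main}, applied with $\ol Y=X$ on a projective modification.

\subsection{Proof of Theorem \ref{thm:BB}(1)}
Let $\Gamma'\subset\Gamma$ be a neat normal subgroup of finite index, let $G=\Gamma/\Gamma'$, and let $Y'\subset\Gamma'\bs\D$ be the reduced preimage of $Y$. By the existence and uniqueness in \cite[Theorem 1.1]{BBT}, $Y'$ is quasiprojective, $G$ acts on it algebraically, and $Y=Y'/G$. The space $Y'$ carries a variation $V_0$. By neatness, its local monodromies on any log resolution are unipotent.

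We first put $Y'$ in Setup \ref{setup}. Take a projective compactification $\ol Y_0$ and a log resolution $X\to\ol Y_0$. By Corollary \ref{cor:Griffiths}, a power of $L$ defines a morphism $X\to\PP^N$. Let $X_0$ be the image of $X$ in $\ol Y_0\times\PP^N$. It is finite over $Y'$, since $L$ is trivial on the fibers of $X$ over $Y'$. By \cite[I, 5.7.10]{RG}, there is a blowup $\ol Y_1\to\ol Y_0$ centered outside $Y'$ over which the strict transform of $X_0$ is finite. Replace $X$ by a higher model that maps to this strict transform. Then the fibers of $X\to\ol Y_1$ are null.

Let $\ol Y\to\ol Y_1$ be the finite morphism defined by the algebra of those sections of the direct image of $\cO_X$ that are regular on $Y'$. Then $Y'\subset\ol Y$ and $X\to\ol Y$ satisfy (a) and (b). Theorem \ref{thm:main} and Lemma \ref{lem:Griffiths} give a semiample bundle $\ol L$ on $\ol Y$ with pullback $L^n$.

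Let $B'\subset\bigoplus_kH^0(X,L^k)$ be the ring of moderate growth sections on $Y'$. (Holomorphic sections of moderate growth are algebraic, by GAGA on $X$.) Its $n$th Veronese subring is the section ring of $\ol L$. That ring is finitely generated, and $\bigoplus_kH^0(X,L^k)$ is a finite module over it, because $\ol L$ is semiample. So $B'$ is finitely generated.

The morphism $\ol Y\to\Proj B'$ is its own Stein factorization, and its fibers are connected and null. A curve meeting $Y'$ has nonconstant period map, so it is not null. Hence each point of $Y'$ is a whole fiber, and $Y'\to\Proj B'$ is an open embedding.

Schmid extensions with unipotent monodromy commute with pullback. So $B'$ does not depend on $X$, and $G$ acts on it. The ring $B_Y$ consists of the invariants in degrees divisible by $m$. It is therefore finitely generated, and $Y^\BB=(\Proj B')/G$ contains $Y$ as a dense open subset. For sufficiently divisible $n$, a basis $s_0,\dots,s_N$ of the degree $n$ part of $B_Y$ embeds $Y^\BB$ in $\PP^N$. Since $B'$ is integral over $B_Y$, the $s_i$ generate $L^n$ on $X$. In particular $\cO_{Y^\BB}(n)$ restricts to $L_Y^{(n)}$. Functoriality is proved below.

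\subsection{Proof of Theorem \ref{thm:BB}(2)}
We show that the $g^*s_i$ are generating sections of $(L^n)_\Theta$. They then define $\bar g$ and identify $\bar g^*\cO_{Y^\BB}(n)$. The assertion is \'etale local on $\Theta$.

By local liftability, the reduction of $(\Theta\bs D_\Theta)\times_YY'$ is locally a union of sections. So its normalization is finite \'etale over $\Theta\bs D_\Theta$. By Abhyankar's lemma, $g$ lifts to $Y'$ on a log smooth Kummer cover $\Theta'\to\Theta$. There is then a log smooth $\Theta''$ with a proper surjection to $\Theta'$ and a compatible morphism to $X$.

The Schmid extensions on $\Theta'$ and on $X$ have the same pullback to $\Theta''$, and the $s_i$ generate it. As $\Theta'$ is normal, the $s_i$ extend to generating sections of $(L^n)_{\Theta'}$. They are invariant under the Kummer group, so they generate the sheaf of invariants, which is $(L^n)_\Theta$.

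Finally, let $Y_1\to Y$ be a morphism of period images compatible with the variations. By what we just proved, the $s_i$ pull back to elements of $B_{Y_1}$ with no common zero on $Y_1^\BB$. They define the extension $Y_1^\BB\to Y^\BB$.\qed

\section{The b-semiampleness conjecture}\label{sec:bsemi}

\subsection{Birational preliminaries}
We use the following results.

\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G1} (\cite{Amb04,Amb05,Kol07,FG}.) The moduli part depends only on the generic fiber, and commutes with generically finite base change. Suppose the generic fiber is a klt pair of dimension $e$. After such a base change, $\mathbf M$ descends to a smooth projective base and is $\Q$-linearly equivalent to the Schmid extension of a line bundle $F^eV_\chi$. Here $V$ is a polarized integral variation with types in $[0,e]$, unipotent local monodromy and an action of a finite cyclic group, and $V_\chi$ is an eigenspace.

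\item\label{G2} (\cite[Theorems 4.8 and 4.55]{Kol23}, \cite{KX}.) A projective morphism $f\colon(Y,\Delta)\to X$, with $X$ smooth and $\Delta\ge0$, is \emph{locally stable} if $(Y,\Delta+f^*D)$ is slc for every snc divisor $D$. Such a morphism is flat with slc fibers, and remains locally stable after base change. Call it a \emph{model of $L$} if its fibers are connected and $K_{Y/X}+\Delta\sim_\Q f^*L$. If the generic fiber is normal, the discriminant then vanishes on every birational model, so $\mathbf M$ is the b-divisor determined by $L$. By properness of the components of the moduli space of polarized Calabi--Yau pairs, a projective lc pair with $K+\Delta\sim_\Q0$ over a function field extends, after a finite extension of the field, to a model over a smooth projective base.

\item\label{G3} (\cite[Theorem 3.3]{Amb05}.) Suppose the base is projective and the generic fiber is a klt pair. After a generically finite base change, the generic fiber and the moduli part are pulled back, along a surjective morphism, from a fibration whose moduli part is nef and big.

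\item\label{G4} (\cite[4.40--4.45]{Kol13}.) Let $(Y,\Delta)$ be an lc pair, projective with connected fibers over a point or a smooth curve. Fix a point $c$ of the base which is the image of an lc center, counting $Y$ itself as one. Let $\sigma$ generate $m(K_Y+\Delta)$ near the fiber over $c$, with $m$ even. A \emph{source} is a minimal lc center $S$ over $c$ on a dlt modification, and it is a klt pair. Up to crepant birational maps preserving the Poincar\'e residue of $\sigma$, the source is unique. It is unchanged by crepant birational modification, and by adjunction to an lc center meeting the fiber.
\end{enumerate}

In the situation of \ref{G4}, the number
\[\vol(\sigma)=\int_S|\Res_S\sigma|^{2/m}\in(0,\infty)\]
has the same invariance properties as the source. For a connected projective slc pair, define $\vol$ on any component of the normalization. By adjunction to the conductor, along which the residues match, the component does not matter.

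Given a model of $L$, take a component of its normalization, a dlt modification of that, and a minimal lc center $S$. By adjunction $(S,\Delta_S)\to X$ is locally stable. Its fibers are reduced, so its Stein factorization $X_1\to X$ is \'etale. Thus $S\to X_1$ is a model of $L|_{X_1}$ with klt generic fiber. We call it the \emph{associated klt model}.

\subsection{Proof of Theorem \ref{thm:bsemi}}
By taking norms, b-semiampleness can be checked after a generically finite base change. By \ref{G1} and \ref{G2}, and after passing to the associated klt model, we may therefore assume the following. The base $X$ is smooth and projective, and $f$ is a model of the line bundle $L$ extending $F^eV_\chi$.

If $\chi$ is real, $V_\chi$ is an integral CY variation. Otherwise, as in \cite{BFMT}, shift the Hodge types of $V_\chi$ by $(2,-2)$ and those of $V_{\bar\chi}$ by $(-2,2)$. This keeps the lattice and the polarization, and makes $V$ a CY variation. In both cases $L$ is a Hodge bundle. By Theorem \ref{thm:main} with $\ol Y=X$, it remains to check (I) and (U).

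\medskip\noindent\textbf{Step 1.} \emph{Condition {\rm(I)}.}
Pull $f$ back to a resolution of a subvariety $Z$, and pass to the associated klt model. By \ref{G3}, on a generically finite cover of $Z$ the bundle $L$ is $\Q$-linearly equivalent to the pullback of a nef and big divisor along a surjection. If $L|_Z$ is not big, this surjection has positive-dimensional fibers, and they are null.

\medskip\noindent\textbf{Step 2.} \emph{Condition {\rm(U)}.}
For sufficiently divisible $m$, a nonzero $\sigma\in L_x^m$ generates $m(K_{Y_x}+\Delta_x)$. So $\vol(\sigma)^{m/2}$ is a norm on $L_x^m$. Let $C\to X$ be a null curve, and let $\sigma$ be a nowhere vanishing section of $L^m|_C$, enlarging $m$ if necessary. It suffices to show that $\vol(\sigma_c)$ does not depend on $c\in C$.

Let $t$ be a coordinate at $c$. By adjunction, $\vol(\sigma_c)$ is the volume of $\sigma\otimes(dt/t)^m$ on a normalized component of the family over $C$, with the fiber over $c$ added to the boundary. By \ref{G4}, it is therefore unchanged when we replace the family by its associated klt model. It is also unchanged by finite base change. Since $\deg L|_C=0$, by \ref{G3} we may assume that the generic fiber is that of a product $(S_0,\Delta_0)\times C$. Then $\sigma=u\sigma_0$, where $\sigma_0$ generates $m(K_{S_0}+\Delta_0)$ and $u$ is a rational function on $C$.

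Add the fiber over $c$ to the boundary of our family and to that of the product. Both pairs are lc and have an lc center over $c$. Their log discrepancies at a divisor over $c$ differ by $1/m$ times the order of $u$ along it. So $u$ has neither a zero nor a pole at $c$. As $c$ is arbitrary, $u$ is constant and the two pairs are crepant birational. By \ref{G4}, $\vol(\sigma_c)=\int_{S_0}|u\sigma_0|^{2/m}$ for every $c$.\qed

\end{document}
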